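\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{remm}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tb}{\overline{\mathbb{T}}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\ap}{\mathbf{a}_p}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bk}{\zeta^{\mathrm{BK}}}
\newcommand{\BK}{\mathfrak{Z}^{\mathrm{BK}}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\mult}{\Q_p^{*}\widehat{\otimes}\Q_p}
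\newcommand{\hw}[2]{\langle\!\langle #1,#2\rangle\!\rangle_p}
\newcommand{\neko}{Nekov\'a\v{r}}

\begin{document}

\title{Perrin-Riou's conjecture at an exceptional zero: a local argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic curve $A/\Q$ and a prime $p$ of split multiplicative reduction,
Venerucci proved that the logarithm of the Beilinson--Kato class is a non-zero
rational multiple of the squared logarithm of a Heegner point whenever
$L(A/\Q,1)=0$. We give a short proof of his theorem. It starts, as his does, from
the reciprocity law of Kato--Ochiai and the formula of Bertolini--Darmon. It joins
them by two computations with cocycles of $G_{\Q_p}$, and needs neither Selmer
complexes nor $p$-adic heights. The same computations give Venerucci's two-variable
$p$-adic Gross--Zagier formula.
\end{abstract}

\maketitle

\section{Introduction}

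Throughout, $A/\Q$ is an elliptic curve, $p>3$ is a prime at which $A$ has split
multiplicative reduction, and $Np$ is the conductor of $A$. As in \cite{Ven}, the
Galois module $A[p]$ is supposed to be irreducible. Put
$V:=T_p(A)\otimes_{\Z_p}\Q_p$.

Let $q\in p\Z_p$ be the Tate period, and fix a Tate uniformisation
$\overline{\Q}_p^{*}/q^{\Z}\cong A(\overline{\Q}_p)$. The homomorphism
\[
 \log_q:=\log_p-\frac{\log_p(q)}{\ord_p(q)}\cdot\ord_p
\]
kills $q$, and so defines an isomorphism
$\log_A:A(\Q_p)\widehat{\otimes}\Q_p\cong\Q_p$. For a class $x$ in the Bloch--Kato
Selmer group $H^1_f(\Q,V)$ we abbreviate $\log_A(\res_p(x))$ to $\log_A(x)$.

\subsection{The conjecture of Perrin-Riou}
Let $\bk\in H^1(\Q,V)$ be the bottom class of Kato's Euler system \cite{Kato},
normalised by the real N\'eron period. It lies in $H^1_f(\Q,V)$ exactly when
$L(A/\Q,1)=0$. For primes of good reduction, Perrin-Riou \cite{PR} predicted that it
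is then governed by a Heegner point. The purpose of this note is to give a simpler
proof of the split multiplicative case, which is the main theorem of \cite{Ven}.

\begin{theoremA}[Venerucci]
Suppose that $L(A/\Q,1)=0$. There are $\ell_1\in\Q^{*}$ and
$\PP\in A(\Q)\otimes\Q$ with the following properties.

$1.$ $\log_A\big(\res_p(\bk)\big)=\ell_1\cdot\log_A^2(\PP)$.

$2.$ $\PP\neq0$ if and only if $\ord_{s=1}L(A/\Q,s)=1$.

\noindent Consequently $\res_p(\bk)\neq0$ if and only if $\ord_{s=1}L(A/\Q,s)=1$.
\end{theoremA}

\begin{remm}
The proof in \cite{Ven} passes through a two-variable height pairing on \neko's
extended Selmer group. Benois and B\"uy\"ukboduk \cite{BB} extend that method to
higher weight; see also \cite{Buy} for the cyclotomic variable, and \cite{BSV} for
related exceptional zero formulae applied to diagonal classes. Bertolini, Darmon and
Venerucci \cite{BDV} treat all odd primes of semistable reduction by means of
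families of Beilinson--Flach elements, and Burungale, Skinner, Tian and Wan
\cite{BSTW} give another proof at good primes. The argument below is confined to the
setting of \cite{Ven}.
\end{remm}

Together with Kato's bound for Selmer groups, Theorem A has the following
consequence.

\begin{theoremB}[Venerucci]
One has $\bk=0$ exactly when $\ord_{s=1}L(A/\Q,s)\geq2$.
\end{theoremB}

\subsection{The $p$-adic Gross--Zagier formula}
Let $L_p(f_\infty,k,s)$ be the Mazur--Kitagawa $p$-adic $L$-function of the Hida
family through $A$. We view it in $\mathscr{A}:=\Q_p[[k-2,s-1]]$, whose maximal
ideal is denoted by $\J$. Let $\widetilde h_p:H^1_f(\Q,V)\to\J^2/\J^3$ be the
extended height-weight of \cite{Ven}; its definition is recalled in Section
\ref{heights}. Our computations also yield Theorem C of \cite{Ven}, in which it is
unnecessary to prescribe the sign of the functional equation.

\begin{theoremC}[Venerucci]
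Suppose that $L(A/\Q,1)=0$ and that $\res_p$ is not identically zero on
$H^1_f(\Q,V)$. Then $L_p(f_\infty,k,s)$ belongs to $\J^2$, and
\[
 L_p(f_\infty,k,s)\bmod\J^3=\ell_2\cdot\widetilde h_p(\PP)
\]
for some $\ell_2\in\Q^{*}$, where $\PP$ is the point of Theorem A. The two sides
vanish if and only if $\PP=0$.
\end{theoremC}

Theorems D and E of \cite{Ven} are obtained there by restricting this formula to
the lines $k=2$ and $s=1$. We do not return to those deductions.

\subsection{Outline of the proofs}
We keep Venerucci's idea of comparing $\bk$ and $\PP$ through the second derivative
of $L_p(f_\infty,k,k/2)$ at $k=2$. We also quote the same two deep results. By
Bertolini--Darmon, this derivative is a rational multiple of $\log_A^2(\PP)$. By
Kato--Ochiai, $L_p(f_\infty,k,s)$ is the image of a deformation of $\bk$ under a big
dual exponential $\LL$. Neither result involves the logarithm of $\bk$, and the
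problem is to recover this logarithm from $\LL$. We do so in two steps.

\emph{Step 1.} The map $\LL$ is a linear form on the cohomology of a character of
$G_{\Q_p}$ with pro-$p$ image. The maximal pro-$p$ quotient of $G_{\Q_p}$ is free on
two generators $F$ and $\sigma$. This alone forces
\[
 \LL(c)=u\cdot c(F\sigma F^{-1}\sigma^{-1})
\]
for all cocycles $c$, with $u$ independent of $c$. The value of $u$ at
$(k,s)=(2,1)$ is found from the interpolation formula at the trivial cyclotomic
character.

\emph{Step 2.} Let $Z$ be a local cocycle of the Hida representation which deforms
the Kummer class of $z\in A(\Q_p)\widehat\otimes\Q_p$. We write the cocycle relation
for $Z$ on the line $s=k/2$, modulo $(k-2)^2$. It says that the derivative of the
second coordinate of $Z$ takes the value $\frac12\log_A(z)$ at $q$. Substituting in
Step 1 gives
\begin{equation}\label{key}
 \log_A(z)=2C\cdot\frac{d^2}{dk^2}\LL(Z,k,k/2)_{k=2},
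 \qquad C:=-\Big(1-\frac1p\Big)\ord_p(q),
\end{equation}
and Theorem A follows.

These two steps take the place of the following parts of the proof in \cite{Ven}:
the differentiation of the Coleman map by means of Coleman power series; Selmer
complexes and global duality; the exceptional zero formulae and the functional
equation of the height-weight pairing; the formula \`a la Rubin; and the
transcendence theorem $\log_p(q)\neq0$ of \cite{BDGP}. Moreover, the route through
heights gives \eqref{key} multiplied by $\log_A(z)$, so that the case $z=0$ needs a
separate argument. That distinction does not arise here.

Several ideas are borrowed. Step 2 is the cup product argument behind the
Greenberg--Stevens formula for the $\mathscr{L}$-invariant (see \cite{GS} and
\cite{Pot}), applied to an arbitrary cocycle; their formula is the case of a
coboundary. Lemma \ref{interp} and the method of its proof come from
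\cite[Proposition 3.8]{Ven}, which follows \cite{Och1}. Step 1 can be regarded as a
concrete form of Kato's principle that a Coleman map trivialises the determinant of
local cohomology (cf.\ \cite{LVZ}); for earlier computations of the cyclotomic
derivative see \cite{Kob} and \cite{LVZ}. Section \ref{heights} is a formula of the
type introduced by Rubin \cite{Rub1}, and Theorem B is deduced as in \cite{Ven}.

\medskip\noindent\emph{Organisation of the paper.}
The quoted results are collected in Section \ref{inputs}. Section \ref{local} proves
\eqref{key}. Section \ref{heights} concerns heights, and is needed only for Theorem
C. The three theorems are deduced in Section \ref{proofs}.

\section{The Hida family and its Euler system}\label{inputs}

The normalisations in this section agree with those of \cite{Ven}. All cochains are
continuous.

\subsection{Notations}
Write $G_p:=G_{\Q_p}$, and $I_p$ for its inertia subgroup. Let $\G$ be the Galois
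group of the maximal extension of $\Q$ unramified outside $Np\infty$. Let $\chi$ be
the $p$-adic cyclotomic character and $\kappa$ its projection to $1+p\Z_p$.

Normalise the local reciprocity map so that $p^{-1}$ corresponds to an arithmetic
Frobenius, and use it to regard elements of $H^1(\Q_p,\Q_p)$ as linear forms on the
plane $\mult$. Then $\log_p\circ\chi$ becomes $\log_p$. Kummer theory identifies
this plane with $H^1(\Q_p,\Q_p(1))$, and by \cite[XIV, \S1]{SerLF}
\begin{equation}\label{cft}
 \inv_p(h\cup v)=-h(v)\qquad\text{for }h\in H^1(\Q_p,\Q_p),\ v\in\mult.
\end{equation}

The Tate uniformisation gives an exact sequence of $G_p$-modules
\begin{equation}\label{tate}
 0\longrightarrow\Z_p(1)\longrightarrow T_p(A)\longrightarrow\Z_p\longrightarrow0,
\end{equation}
in which a compatible system of $p$-power roots of $q$ maps to $1$. The image of
$H^1(\Q_p,\Q_p(1))$ in $H^1(\Q_p,V)$ is
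$H^1_f(\Q_p,V)=A(\Q_p)\widehat\otimes\Q_p$, and $\log_A$ takes the value
$\log_q(v)$ on the image of $v$.

\subsection{The Galois representation}\label{hida}
We use the following facts from Hida theory \cite{Hida}, \cite{MT}. The Hida family
through $A$ has coefficients in a local domain $R$, finite and flat over
$\Z_p[[1+p\Z_p]]$; group-like elements are written $[\gamma]$. The arithmetic points
$\nu:R\to\overline{\Q}_p$ of weight two are Zariski dense, and one of them,
$\psi:R\to\Z_p$, corresponds to $A$. A subscript $\nu$ denotes specialisation at
$\nu$. The $U_p$-eigenvalue $\ap\in R^{*}$ satisfies $\psi(\ap)=1$. However
$\ap\neq1$, since its specialisations in weight $k>2$ have complex absolute value
$p^{(k-1)/2}$.

There is a free $R$-module $\T$ of rank two with an action of $\G$, such that
$\T_\psi=T_p(A)$. The sequence \eqref{tate} is the specialisation of an exact
sequence of $R[G_p]$-modules
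\[
 0\to\T^+\to\T\to\T^-\to0,\qquad
 \T^+\cong R(\chi[\kappa]\mathbf{a}^{-1}),\quad\T^-\cong R(\mathbf{a}),
\]
where $\mathbf{a}$ is the unramified character with value $\ap$ at an arithmetic
Frobenius.

Let $\chi_\infty:\G\to G_\infty$ be the projection to the Galois group of the
cyclotomic $\Z_p$-extension. Put $\Rb:=R[[G_\infty]]$ and
$\Tb:=\T\otimes_R\Rb(\chi_\infty^{-1})$, and define $\Tb^{\pm}$ likewise. By
Shapiro's lemma, the cohomology of $\Tb$ is the Iwasawa cohomology of $\T$. We extend
every $\nu$ to $\Rb$ by $\nu(G_\infty)=1$. The \emph{Mellin transform}
\cite[\S2]{GS} is a ring homomorphism $\Rb\to\mathscr{A}$, continuous modulo each
power of $\J$, which reduces to $\psi$ modulo $\J$ and satisfies
$[\gamma]\mapsto\gamma^{k-2}$ and $\chi_\infty(g)\mapsto\kappa(g)^{s-1}$.

Fix a basis $e_+,e_-$ of $\T$ such that $e_+$ spans $\T^+$ and $e_-$ specialises at
$\psi$ to a system of roots of $q$. We use the specialisation of $e_+$ as a basis of
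$\Q_p(1)$. Then $G_p$ acts on $\Tb$ by
\begin{equation}\label{matrix}
 \begin{pmatrix}\chi\delta'&b\\0&\delta\end{pmatrix},\qquad
 \delta=\mathbf{a}\chi_\infty^{-1},\quad
 \delta'=[\kappa]\mathbf{a}^{-1}\chi_\infty^{-1}.
\end{equation}
Note that $b_\psi$ is a Kummer cocycle of $q$, and that the Mellin transform of
$\delta\delta'$ is $\kappa^{k-2s}$.

\subsection{The formula of Bertolini--Darmon}
Let $L_p(\mathbf f)\in\Rb$ be the two-variable $p$-adic $L$-function of the family
\cite{Kit}, \cite{GS}, \cite[\S3.4]{EPW}, scaled so that its period at $\psi$ is the
real N\'eron period of $A$. Its Mellin transform is $L_p(f_\infty,k,s)$.

\begin{theo}[{\cite{BD}, completed by \cite[\S6]{Mok}}]\label{BDthm}
There are $\ell\in\Q^{*}$ and $\PP\in A(\Q)\otimes\Q$ such that
\[
 \frac{d^2}{dk^2}L_p(f_\infty,k,k/2)_{k=2}=\ell\cdot\log_A^2(\PP),
\]
and $\PP\neq0$ if and only if $\ord_{s=1}L(A/\Q,s)=1$.
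\end{theo}

If the sign of $L(A/\Q,s)$ is $-1$, then $\PP$ is a Heegner point coming from a
Shimura curve. If it is $+1$, then $L_p(f_\infty,k,k/2)$ is zero by the $p$-adic
functional equation, and $\PP=0$.

\subsection{The results of Kato and Ochiai}
Let $W$ be the completed ring of integers of $\Q_p^{\mathrm{un}}$. For an unramified
pro-$p$ module $M$ over $G_p$, put $D(M):=(W\widehat\otimes_{\Z_p}M)^{G_p}$. If $M$
is finite free over $\Z_p$, the canonical basis of $D_{\mathrm{dR}}(\Q_p(1))$
identifies $D(M)[1/p]$ with $D_{\mathrm{dR}}(M(1)[1/p])$. The $R$-module
$D(\mathrm{Hom}_R(\T^-,R))$ is free of rank one \cite[Lemma 3.3]{Och1}. Fix a
generator $\mho$ with $\mho_\psi=1\in D(\Z_p)$.

\begin{theo}[{\cite[\S5]{Och1}, \cite[\S6]{Och2}, \cite{Kato}}]\label{KO}
There are an $\Rb$-linear map $\LL:H^1(\Q_p,\Tb^-)\to\Rb$ and a class
$\BK\in H^1(\G,\Tb)$ with the following properties.

$1.$ For every $c\in H^1(\Q_p,\Tb^-)$ and every arithmetic point $\nu$ of weight
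two,
\[
 \nu\big(\LL(c)\big)=\frac{1-\nu(\ap)^{-1}}{1-\nu(\ap)/p}\cdot
 \big\langle\exp^{*}(c_\nu),\mho_\nu\big\rangle_{\mathrm{dR}}.
\]

$2.$ $\BK_\psi=\bk$, and $\LL$ sends the image of $\BK$ in $H^1(\Q_p,\Tb^-)$ to
$L_p(\mathbf f)$.
\end{theo}

Here $\exp^{*}$ is the dual exponential. It is adjoint to the Bloch--Kato
exponential under local Tate duality, and for the trivial representation
$\exp^{*}(\log_p\circ\chi)=1$ \cite[II, \S1.2 and Theorem 1.4.1]{KatoL}. Ochiai's
map has an interpolation property at all finite order characters of $G_\infty$; Part
1 is the case of the trivial character, and we use no other.

\begin{theo}[Kato]\label{Katothm}
$1.$ $\bk\in H^1_f(\Q,V)$ if and only if $L(A/\Q,1)=0$.

$2.$ If $\bk\neq0$, then $\res_p:H^1(\G,V)\to H^1(\Q_p,V)$ is injective.
\end{theo}

Part 1 follows from the reciprocity law \cite[Theorem 12.5]{Kato}. Part 2 is the
Euler system bound \cite[Theorem 2.2.3 and \S3.5]{Rub2}, which applies because a
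curve with a prime of multiplicative reduction has no complex multiplication. Part 2
is not used for Theorem A.

\section{The second derivative of the big dual exponential}\label{local}

For a cocycle $Z=Z^+e_++Z^-e_-:G_p\to\Tb$, the coordinate $Z^-$ is a cocycle with
values in $\Tb^-=\Rb(\delta)$. Let $\LL(Z,k,s)\in\mathscr{A}$ be the Mellin
transform of $\LL(Z^-)$. Recall that $C=-(1-p^{-1})\,\ord_p(q)\in\Q^{*}$. This
section proves the following local statement.

\begin{theo}\label{localthm}
Let $Z:G_p\to\Tb$ be a cocycle such that the class $z$ of $Z_\psi$ lies in
$H^1_f(\Q_p,V)$. Then $\LL(Z,k,s)\in\J^2$ and
\[
 \log_A(z)=2C\cdot\frac{d^2}{dk^2}\LL(Z,k,k/2)_{k=2}.
\]
\end{theo}

\subsection{A closed formula for $\LL$}
Choose $F,\sigma\in G_p$ lifting the images of $p^{-1}$ and $1+p$ under the
reciprocity map.

\begin{proposition}\label{closed}
There is $u\in\Rb$ such that, for every cocycle $c:G_p\to\Rb(\delta)$,
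\[
 \LL(c)=u\cdot\Big(\big(\delta(F)-1\big)\,c(\sigma)
 -\big(\delta(\sigma)-1\big)\,c(F)\Big).
\]
Moreover $(1-p^{-1})\log_p(1+p)\cdot\psi(u)=1$.
\end{proposition}

The expression in brackets is $c(F\sigma F^{-1}\sigma^{-1})$. To evaluate $\psi(u)$
we need to know that the last factor in Theorem \ref{KO}(1) varies analytically.

\begin{lemma}\label{interp}
For every $c\in H^1(\Q_p,\Tb^-)$ there is $E(c)\in R[1/p]$ such that
$\nu(E(c))=\langle\exp^{*}(c_\nu),\mho_\nu\rangle_{\mathrm{dR}}$ for all arithmetic
points $\nu$.
\end{lemma}

\begin{proof}
The group $I_p$ is the absolute Galois group of $W[1/p]$. Sending $a\in W$ to the
Kummer class of $\exp(pa)$ gives a $G_p$-equivariant map $W\to H^1(I_p,\Z_p(1))$.
Let $M$ be a finite unramified $\Z_p[G_p]$-module. Tensoring with $M$ and taking
invariants, we obtain
\[
 \epsilon:D(M)\longrightarrow H^1(I_p,M(1))^{G_p}=H^1(\Q_p,M(1)),
\]
where the equality holds because $M(1)^{I_p}=0$. The map $\epsilon$ is natural in
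$M$, so it extends to inverse limits. If $M$ is finite free over $\Z_p$, then
$p^{-1}\epsilon$ is the Bloch--Kato exponential of $M(1)[1/p]$. Indeed, this can be
checked after restriction to $I_p$. There $M$ is trivial, and the Bloch--Kato
exponential of $\Q_p(1)$ is the usual one \cite[3.10.1]{BK}.

Now take $M=\mathrm{Hom}_R(\T^-,R)$. Define $E(c)$ as the cup product of the image
of $c$ in $H^1(\Q_p,\T^-)$ with $p^{-1}\epsilon(\mho)$. It lies in
$H^2(\Q_p,R(1))[1/p]=R[1/p]$. By naturality, $\nu(E(c))$ is the Tate pairing of
$c_\nu$ with $\exp(\mho_\nu)$, which is the required value.
\end{proof}

\begin{proof}[Proof of Proposition \ref{closed}]
Since $\mu_p\not\subset\Q_p$, the maximal pro-$p$ quotient of $G_p$ is a free
pro-$p$ group of rank two \cite[II, \S5.6, Theorem 3]{SerGC}. The elements $F$ and
$\sigma$ are free generators, because $p^{-1}$ and $1+p$ form a basis of
$\Q_p^{*}/\Q_p^{*p}$.

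As $\psi\circ\delta=1$, the character $\delta$ has values in $1+\mathfrak m$, where
$\mathfrak m$ is the maximal ideal of $\Rb$. A function $c$ is a cocycle precisely
when $\left(\begin{smallmatrix}\delta&c\\0&1\end{smallmatrix}\right)$ is a
homomorphism to the pro-$p$ group
$\left(\begin{smallmatrix}1+\mathfrak m&\Rb\\0&1\end{smallmatrix}\right)$. Hence
$c\mapsto(c(F),c(\sigma))$ is an isomorphism from the module of cocycles onto
$\Rb^2$. It follows that there are $\alpha,\beta\in\Rb$ such that
\[
 \LL(c)=\alpha\,c(F)+\beta\,c(\sigma)\qquad\text{for all }c.
\]

Put $x:=\delta(F)-1$ and $X:=\delta(\sigma)-1$. Then $x=\ap-1$ is a non-zero element
of $R$, and $\Rb=R[[X]]$ because $\delta(\sigma)$ is a topological generator of
$G_\infty$. Since $\LL$ kills the coboundary $\delta-1$, we have
$\alpha x+\beta X=0$. Reducing modulo $X$ and using that $R$ is a domain, we find
$\alpha=-uX$ for some $u\in\Rb$. Then $\beta=ux$, which proves the first assertion.

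Let $c$ be the cocycle with $c(F)=0$ and $c(\sigma)=1$. Then $\LL(c)=ux$ and
$c_\psi=\log_p/\log_p(1+p)$. Let $u_0\in R$ be the constant term of $u$. Theorem
\ref{KO}(1), Lemma \ref{interp} and the density of the weight-two points give
\[
 (1-\ap/p)\,u_0\,x=\ap^{-1}\,x\,E(c)
\]
in the domain $R[1/p]$. Cancel $x$ and apply $\psi$. This yields
$(1-p^{-1})\psi(u)=\exp^{*}(c_\psi)=1/\log_p(1+p)$.
\end{proof}

\subsection{The quadratic term}\label{quadratic}
Let $Z$ and $z$ be as in Theorem \ref{localthm}. As $z$ comes from
$H^1(\Q_p,\Q_p(1))$, the cocycle $Z^-_\psi$ is a coboundary for the trivial action,
and is therefore zero. So $y:=Z^+_\psi$ is a cocycle with values in $\Q_p(1)$. Its
class in $\mult$, again written $y$, satisfies
\begin{equation}\label{logy}
 \log_q(y)=\log_A(z).
\end{equation}
The Mellin transforms of $\delta-1$ and $Z^-$ take values in $\J$. Denote their
reductions by
\[
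 \phi:=(\delta-1)\bmod\J^2,\qquad w:=Z^-\bmod\J^2.
\]
These are homomorphisms $G_p\to\J/\J^2$, which we regard as linear maps on $\mult$.

One example will be used twice. The coboundary $g\mapsto(g-1)e_-$ has coordinates
$(b,\delta-1)$, by \eqref{matrix}. Therefore
\begin{equation}\label{cob}
 y=q\quad\text{and}\quad w=\phi\qquad\text{when $Z$ is the coboundary of }e_-.
\end{equation}

\begin{cor}\label{det}
One has $\LL(Z,k,s)\in\J^2$, and for every $v\in\mult$
\[
 C\log_q(v)\cdot\LL(Z,k,s)\equiv\phi(q)\,w(v)-\phi(v)\,w(q)\pmod{\J^3}.
\]
\end{cor}

\begin{proof}
Proposition \ref{closed} shows that $\LL(Z,k,s)\in\J^2$ and that the congruence
\begin{multline*}
 -(1-p^{-1})\big(\ord_p(a)\log_p(v)-\ord_p(v)\log_p(a)\big)\cdot\LL(Z,k,s)\\
 \equiv\phi(a)\,w(v)-\phi(v)\,w(a)\pmod{\J^3}
\end{multline*}
holds for $(a,v)=(p^{-1},1+p)$. Both sides are bilinear and alternating in $(a,v)$,
and this pair is a basis of $\mult$. So the congruence holds for all $(a,v)$. Take
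$a=q$.
\end{proof}

\subsection{Proof of Theorem \ref{localthm}}
Apply the Mellin transform, set $s=k/2$, and put $t:=k-2$. On this line
$\delta\delta'=1$, and $\phi$ and $w$ become $t\phi_1$ and $tw_1$ for some
$\phi_1,w_1\in H^1(\Q_p,\Q_p)$. Thus, modulo $t^2$,
\[
 \delta'=1-t\phi_1,\qquad Z^-=tw_1,\qquad Z^+=y+ty_1
\]
for some cochain $y_1$. The first coordinate of the cocycle relation for $Z$ is
\[
 Z^+(gh)=Z^+(g)+\chi(g)\delta'(g)Z^+(h)+b(g)Z^-(h).
\]
Comparing coefficients of $t$ gives
\[
 \chi(g)y_1(h)-y_1(gh)+y_1(g)=\phi_1(g)\,\chi(g)y(h)-b_\psi(g)\,w_1(h).
\]
The left side is a coboundary, and $b_\psi$ represents $q$. Hence
$\phi_1\cup y=q\cup w_1=-w_1\cup q$ in $H^2(\Q_p,\Q_p(1))$. By \eqref{cft},
\begin{equation}\label{cup}
 \phi_1(y)+w_1(q)=0.
\end{equation}

In the example \eqref{cob}, this reads $2\phi_1(q)=0$. On $I_p$ we have
$\delta=\kappa^{1-s}=\kappa^{-t/2}$, so $\phi_1$ agrees with $-\frac12\log_p$ on
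$\Z_p^{*}$. These two facts show that $\phi_1=-\frac12\log_q$.

For general $Z$, equations \eqref{cup} and \eqref{logy} now give
$w_1(q)=\frac12\log_A(z)$. On the line $s=k/2$, Corollary \ref{det} therefore
becomes
\[
 C\log_q(v)\cdot\LL(Z,k,k/2)\equiv\tfrac14\log_q(v)\log_A(z)\cdot t^2\pmod{t^3}.
\]
Take $v=1+p$, divide by $\log_q(v)\neq0$, and differentiate twice. \qed

\section{The height-weight pairing and a formula \`a la Rubin}\label{heights}

\subsection{Definition of the pairing}
We recall the construction of \cite[Section 4]{Ven}, which rests on
\cite[Chapters 6 and 11]{Nek}. Put $V_1:=\Tb\otimes_{\Rb}\mathscr{A}/\J^2$, so that
there is an exact sequence
\begin{equation}\label{first}
 0\longrightarrow V\otimes\J/\J^2\longrightarrow V_1\longrightarrow V
 \longrightarrow0.
\end{equation}
Each of its terms $M$ has a $G_p$-stable submodule $M^+$ induced by $\T^+$. An
$n$-cochain of the Selmer complex of $M$ is a triple
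\[
 (a,a^+,\lambda)\in C^n(\G,M)\oplus C^n(\Q_p,M^+)\oplus
 \bigoplus_{l\mid Np}C^{n-1}(\Q_l,M).
\]
Its differential is $(da,\,da^+,\,a^+-\res(a)-d\lambda)$, where $a^+$ is placed in
the component at $p$. Write $\widetilde H^n_f$ for the cohomology when $M=V$. The
first entry of a triple induces a surjection $\widetilde H^1_f\to H^1_f(\Q,V)$, and
the second a map $\wp:\widetilde H^1_f\to\mult$. The kernel of the surjection is a
line, spanned by a unique class $\widetilde q$ with $\wp(\widetilde q)=q$.

\neko's pairing $\widetilde H^2_f\times\widetilde H^1_f\to\Q_p$ is defined as follows
\cite[\S6.3]{Nek}. To cocycles $(a,a^+,\lambda)$ and $(c,c^+,\mu)$ one attaches the
compactly supported $3$-cocycle
\[
 \big(a\cup c,\ \lambda\cup c^++\res(a)\cup\mu\big),
\]
formed with the Weil pairing, and then takes its trace. When $a=0$ the result is
$\inv_p(\lambda_p\cup c^+)$, up to a sign depending only on conventions.

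Let $\partial:\widetilde H^1_f\to\widetilde H^2_f\otimes\J/\J^2$ be the connecting
map of \eqref{first}. The \emph{height-weight pairing}
$\hw{\widetilde z}{\widetilde x}\in\J/\J^2$ is the value of \neko's pairing on
$\partial\widetilde z$ and $\widetilde x$. For $z,x\in H^1_f(\Q,V)$ with lifts
$\widetilde z,\widetilde x\in\widetilde H^1_f$, put
\[
 \widetilde h_p(z,x):=\det\begin{pmatrix}
 \hw{\widetilde q}{\widetilde q}&\hw{\widetilde q}{\widetilde x}\\
 \hw{\widetilde z}{\widetilde q}&\hw{\widetilde z}{\widetilde x}
 \end{pmatrix}\in\J^2/\J^3.
\]
This bilinear form does not depend on the lifts, by row and column operations. Nor
does it depend on the overall sign of the pairing. The \emph{extended height-weight}
is $\widetilde h_p(x):=\widetilde h_p(x,x)$.

\subsection{The formula}
The case $x=z$ of the next result is Theorem 5.1(2) of \cite{Ven}.

\begin{proposition}\label{rubin}
Let $Z:\G\to\Tb$ be a cocycle such that the class $z$ of $Z_\psi$ lies in
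$H^1_f(\Q,V)$. Then, for every $x\in H^1_f(\Q,V)$,
\[
 \widetilde h_p(z,x)=C\log_A(x)\cdot\LL(\res_pZ,k,s)\bmod\J^3.
\]
\end{proposition}

\begin{proof}
Attach $Z^\pm$, $y$ and $w$ to $\res_pZ$ as in Section \ref{local}, and push $Z$
forward to $V_1$. For $l\mid N$ one has $H^1(\Q_l,V)=0$, hence $H^1(\Q_l,V_1)=0$. So
we may choose $\lambda_l\in V_1$ with $d\lambda_l=-\res_lZ$. Put $\lambda_p:=0$. The
differential of the cochain $(Z,Z^+e_+,\lambda)$ is
\[
 \big(0,\ -d(we_-),\ -we_-\big),
\]
with the last entry placed at $p$. It takes values in $V\otimes\J/\J^2$. Hence the
cochain reduces modulo $\J$ to a cocycle, whose class $\widetilde z$ lifts $z$ and
satisfies $\wp(\widetilde z)=y$, and the displayed triple represents
$\partial\widetilde z$. The Weil pairing with $e_-$ is $\pm1$ on $\Q_p(1)\subset V$.
So \eqref{cft} gives
\[
 \hw{\widetilde z}{\widetilde x}=\eta\cdot w\big(\wp(\widetilde x)\big)
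 \qquad\text{for all }\widetilde x\in\widetilde H^1_f,
\]
with a sign $\eta$ independent of $Z$ and $\widetilde x$.

Apply this to the global coboundary of $e_-$. By \eqref{cob}, the associated class
lifts $0$ and is sent by $\wp$ to $q$, so it is $\widetilde q$. Thus
$\hw{\widetilde q}{\widetilde x}=\eta\cdot\phi(\wp(\widetilde x))$.

Finally let $\widetilde x$ lift $x$, and put $v:=\wp(\widetilde x)$. Then
$\log_q(v)=\log_A(x)$ and $\widetilde h_p(z,x)=\phi(q)w(v)-\phi(v)w(q)$. Corollary
\ref{det} completes the proof.
\end{proof}

\section{Proofs of the main results}\label{proofs}

Let $\ell$ and $\PP$ be as in Theorem \ref{BDthm}, and let $Z$ be a cocycle
representing $\BK$. By Theorem \ref{KO}(2), the class of $Z_\psi$ is $\bk$ and
$\LL(\res_pZ,k,s)=L_p(f_\infty,k,s)$.

\subsection{Proof of Theorem A}
Since $L(A/\Q,1)=0$, Theorem \ref{Katothm}(1) allows us to apply Theorem
\ref{localthm} to $\res_pZ$. With Theorem \ref{BDthm} we obtain
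\[
 \log_A\big(\res_p(\bk)\big)=2C\cdot\frac{d^2}{dk^2}L_p(f_\infty,k,k/2)_{k=2}
 =2C\ell\cdot\log_A^2(\PP).
\]
This is Part 1, with $\ell_1=2C\ell=-2\ell(1-p^{-1})\,\ord_p(q)$, the same constant
as in \cite{Ven}. Part 2 is contained in Theorem \ref{BDthm}. The last assertion
follows because $\log_A$ is injective both on $H^1_f(\Q_p,V)$ and on
$A(\Q)\otimes\Q$. \qed

\subsection{Proof of Theorem B}
If $L(A/\Q,1)\neq0$, then $\bk$ is not a Selmer class, so it is non-zero. Suppose
that $L(A/\Q,1)=0$. By Theorem \ref{Katothm}(2), $\bk\neq0$ if and only if
$\res_p(\bk)\neq0$. By Theorem A, this holds if and only if the zero is simple. \qed

\subsection{Proof of Theorem C}
Theorem \ref{localthm} gives $L_p(f_\infty,k,s)\in\J^2$, and Proposition \ref{rubin}
gives
\begin{equation}\label{last}
 \widetilde h_p(\bk,x)=C\log_A(x)\cdot L_p(f_\infty,k,s)\bmod\J^3
\end{equation}
for all $x\in H^1_f(\Q,V)$. We prove the theorem with $\ell_2=2\ell$.

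Suppose that $\PP=0$. Then $\ord_{s=1}L(A/\Q,s)\geq2$, so $\bk=0$ by Theorem B. By
hypothesis there is a Selmer class $x$ with $\log_A(x)\neq0$, and \eqref{last} shows
that $L_p(f_\infty,k,s)\in\J^3$. Both sides of the formula are then zero.

Suppose that $\PP\neq0$. Then $L(A/\Q,s)$ has a simple zero at $s=1$, so $\PP$ spans
$H^1_f(\Q,V)$ by the theorem of Gross--Zagier and Kolyvagin \cite{GZ}, \cite{Kol}.
Theorem A now says that $\bk=2C\ell\log_A(\PP)\cdot\PP$. Take $x=\PP$ in
\eqref{last} and divide by $C\log_A(\PP)$, to get
\[
 L_p(f_\infty,k,s)\bmod\J^3=2\ell\cdot\widetilde h_p(\PP).
\]
The left side is non-zero by Theorem \ref{BDthm}. \qed

\end{document}
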